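\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A short proof of the PBW theorem for Gelfand-Dorfman-Novikov-Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} L.A. Bokut, Y. Chen and Z. Zhang \cite{BCZ} proved that every unital
Gelfand-Dorfman-Novikov-Poisson (GDN-Poisson) algebra $\A$ embeds into its universal enveloping
special GDN-Poisson admissible algebra. We obtain this theorem by writing down a special
GDN-Poisson admissible structure on the Laurent polynomial algebra $\A[t,t^{-1}]$. The proof is a
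direct check of a few identities, uses no bases or normal forms, and is valid over any field.
We also give short proofs of their linear basis of a free GDN-Poisson algebra and of their
description of differential GDN-Poisson algebras.

\medskip
\noindent{\bf Key words:} Poincar\'{e}-Birkhoff-Witt theorem; GDN-Poisson algebra;
special GDN-Poisson admissible algebra; Laurent polynomials.

\medskip
\noindent{\bf AMS} Mathematics Subject Classification (2020): 17A30, 17A50, 17D25.

\section{Introduction}

The identities
\begin{align}
x\circ(y\circ z)-(x\circ y)\circ z&=y\circ(x\circ z)-(y\circ x)\circ z,\label{ls}\\
(x\circ y)\circ z&=(x\circ z)\circ y\label{rc}
\end{align}
arose in the work of I.M. Gelfand and I.Ya. Dorfman \cite{GD} on Hamiltonian operators and in the
work of A.A. Balinskii and S.P. Novikov \cite{BN} on Poisson brackets of hydrodynamic type.
Algebras satisfying them are called Novikov algebras, or Gelfand-Dorfman-Novikov (GDN) algebras.
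The basic example, due to S.I. Gelfand (see \cite{GD}), is the product $x\circ y=x\,dy$ on a
commutative associative algebra with a derivation $d$. A. Dzhumadil'daev and C. L\"{o}fwall
\cite{DL} realized free GDN algebras in this way and found their tableau basis. L.A. Bokut, Y. Chen
and Z. Zhang \cite{BCZ0} showed that every GDN algebra embeds into an algebra of this kind.

X. Xu \cite{Xu1,Xu2} introduced Novikov-Poisson (GDN-Poisson) algebras, which carry a GDN product
and a compatible commutative associative product. Their relation to derivations was studied
further by V.N. Zhelyabin and A.S. Tikhov \cite{ZT}. A.S. Zakharov \cite{Za} embedded GDN-Poisson
algebras that contain a non-zero-divisor into GDN-Poisson algebras of vector type.
P.S. Kolesnikov and A.A. Nesterenko \cite{KN} embedded GDN-Poisson algebras of characteristic $0$
into commutative conformal algebras with a derivation.

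In \cite{BCZ}, Bokut, Chen and Zhang defined special GDN-Poisson admissible algebras
$(\B,\cdot,\ast,D)$ and proved a Poincar\'{e}-Birkhoff-Witt (PBW) theorem: a GDN-Poisson algebra
with unit $e$ embeds into its universal enveloping algebra of this type, with $x\circ y=x\ast Dy$.
Their proof constructs a basis of the free admissible algebra, rewrites GDN-Poisson words into
tableaux by several nested inductions, identifies the free GDN-Poisson algebra with a component of
weight zero, and then compares ideals. We know of no other proof in the literature.

The proof below needs none of these steps. The algebra $\A[t,t^{-1}]$, with its usual product and
the operations
$$
x\ast y=txy,\qquad D(at^n)=\bigl(e\circ a+n(a\circ e)\bigr)t^{n-1}\quad (a\in\A,\ n\in\mathbb{Z}),
$$
is special GDN-Poisson admissible, and $a\ast Db=a\circ b$ for $a,b\in\A$. The theorem follows
at once.

The ingredients are known. The description of a unital GDN-Poisson algebra by a derivation $d$ and
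an element $\xi$ goes back to Xu \cite{Xu1,Xu2} (see also \cite{ZT}); we include its proof.
Adjoining $t$ with $dt=\xi t$ is the classical integrating factor for the operator $d+\xi$.
Laurent polynomials over a GDN algebra already occur in the construction of Lie algebras in
\cite{BN}. What is new here is their use to build an admissible envelope. The theorems themselves
are those of \cite{BCZ}, and no proof below relies on a cited result.

The order of the sections follows \cite{BCZ}. Section 2 gives the definitions and Xu's description
(Lemma \ref{xu}), and then derives the tableau basis. Section 3 proves the PBW theorem; it uses
nothing from Section 2 after Lemma \ref{xu}. Section 4 treats differential GDN-Poisson algebras.

\section{Free GDN-Poisson algebras}

Let $k$ be an arbitrary field. A \emph{GDN-Poisson algebra} $(\A,\cdot,\circ)$ over $k$ consists of a
commutative associative algebra $(\A,\cdot)$ and a bilinear product $\circ$ satisfying (\ref{ls}),
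(\ref{rc}) and
\begin{align}
(xy)\circ z&=x(y\circ z),\label{c1}\\
(x\circ y)z-x\circ(yz)&=(y\circ x)z-y\circ(xz).\label{c2}
\end{align}
Here $xy$ stands for $x\cdot y$. As in \cite{BCZ}, the product $\cdot$ always has a unit $e$,
which is part of the structure and is preserved by homomorphisms. We write $GDNP(X)$ for the free
GDN-Poisson algebra on a set $X$.

\begin{definition}[\cite{BCZ}]
A \emph{special GDN-Poisson admissible algebra}, or briefly an \emph{admissible algebra}, is a space
$\B$ with two commutative associative bilinear products $\cdot$ and $\ast$, the first with unit $e$,
and a linear map $D$ such that
\begin{align}
(xy)\ast z&=x(y\ast z),\label{a1}\\
D(x\ast y)&=(Dx)\ast y+x\ast(Dy),\label{a2}\\
D(xy)&=(Dx)y+x(Dy)-xy(De).\label{a3}
\end{align}
\end{definition}

Subtracting $xy(De)$ from both sides of (\ref{a3}) shows that
\begin{equation}\label{obs}
\text{(\ref{a3}) holds if and only if $x\mapsto Dx-x(De)$ is a derivation of $(\B,\cdot)$.}
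\end{equation}

\begin{lemma}[Xu]\label{xu}
Let $(\A,\cdot)$ be a commutative associative algebra with unit $e$. A bilinear product $\circ$ makes
it a GDN-Poisson algebra if and only if
\begin{equation}\label{form}
x\circ y=x(dy+\xi y)
\end{equation}
for some derivation $d$ of $(\A,\cdot)$ and some $\xi\in\A$. In this case $\xi=e\circ e$ and
$dy=e\circ y-\xi y$.
\end{lemma}

\begin{proof}
Let $(\A,\cdot,\circ)$ be a GDN-Poisson algebra. Put $\partial y=e\circ y$ and $\xi=\partial e$.
Setting $y=e$ in (\ref{c1}) gives $x\circ z=x\,\partial z$. Setting $x=e$ in (\ref{c2}) then gives
$$
\partial(yz)=(\partial y)z+y(\partial z)-\xi yz.
$$
By (\ref{obs}), $dy=\partial y-\xi y$ is a derivation, and (\ref{form}) holds.

Conversely, assume (\ref{form}) and put $\partial y=dy+\xi y$, so that $x\circ y=x\,\partial y$.
Then (\ref{rc}) and (\ref{c1}) are immediate. The expression $x\circ(yz)-(x\circ y)z=xy\,dz$ is
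symmetric in $x,y$, which is (\ref{c2}). Replacing $z$ by $\partial z$ in (\ref{c2}) gives
(\ref{ls}). The last assertion follows from (\ref{form}) and $de=0$.
\end{proof}

In an admissible algebra, (\ref{a1}) and commutativity give $x\ast y=cxy$, where $c=e\ast e$. By
(\ref{obs}), the product
$$
x\circ y:=x\ast Dy=xc\,Dy
$$
has the form (\ref{form}) with $\xi=c\,De$. We always regard an admissible algebra as a GDN-Poisson
algebra in this way.

We now turn to $GDNP(X)$. Let $P$ be the polynomial algebra over $k$ in the variables $x^{(i)}$
($x\in X$, $i\geq0$) and $e^{(i)}$ ($i\geq1$). We write $x^{(0)}=x$, and $e^{(0)}=e$ for the unit.
Put $\xi=e^{(1)}$, and let $d$ be the derivation of $P$ given on the variables by
$$
da^{(i)}=a^{(i+1)}-\xi a^{(i)}.
$$
Then (\ref{form}) makes $P$ a GDN-Poisson algebra. The map $\partial f=e\circ f$ satisfies
$\partial a^{(i)}=a^{(i+1)}$ for all $a\in X\cup\{e\}$ and $i\geq 0$.

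\begin{lemma}\label{free}
The GDN-Poisson algebra $P$ is freely generated by $X$.
\end{lemma}

\begin{proof}
Let $h$ be a map from $X$ to a GDN-Poisson algebra $\A$, and put $h(e)=e$. A homomorphism extending
$h$ must send $a^{(i)}$ to $\partial^ih(a)$, where again $\partial y=e\circ y$. This rule defines
a unique homomorphism $(P,\cdot)\to(\A,\cdot)$. It sends $\xi$ to $e\circ e$, and it commutes with
the derivations of Lemma \ref{xu} on the variables, hence everywhere. By (\ref{form}) it preserves
$\circ$.
\end{proof}

Let $X$ be well ordered, and set $e<x$ for all $x\in X$. Consider the words
\begin{gather*}
T=b_1\cdots b_m\cdot\bigl((\cdots((a_0\circ A_1)\circ A_2)\circ\cdots)\circ A_n\bigr),\\
A_i=a_{i,r_i}\circ(\cdots\circ(a_{i,2}\circ a_{i,1})\cdots),
\end{gather*}
where $m,n\geq0$, $r_i\geq1$, $b_l\in X$ and $a_0,a_{i,j}\in X\cup\{e\}$. The $A_i$ are the
\emph{rows} of $T$. Such a word is a \emph{GDN-Poisson tableau} if
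\begin{enumerate}
\item[(i)] $(r_1,a_{1,1})\geq\dots\geq(r_n,a_{n,1})$ lexicographically;
\item[(ii)] the sequence
$a_0,\ a_{1,r_1},\dots,a_{1,2},\ \dots,\ a_{n,r_n},\dots,a_{n,2},\ b_1,\dots,b_m$
is nonincreasing.
\end{enumerate}
A row with $r_i=1$ contributes nothing to the sequence in (ii), and $m=0$ whenever $e$ occurs in
that sequence. These are the tableaux of \cite{BCZ}, which extend those of \cite{DL}.

\begin{theorem}
The GDN-Poisson tableaux over $X$ are a $k$-basis of $GDNP(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{free} we may work in $P$. To a tableau $T$ attach the monomial
$$
\mu(T)=b_1\cdots b_m\,a_0\prod_{i=1}^n a_{i,r_i}\cdots a_{i,2}\,a_{i,1}^{(r_i)}.
$$
Every monomial of $P$ equals $\mu(T)$ for exactly one tableau $T$. Indeed, its factors $a^{(r)}$
with $r\geq1$ determine $n$ and, by (i), the pairs $(r_i,a_{i,1})$. By (ii), its remaining factors
must fill the $1+\sum_i(r_i-1)$ places $a_0,a_{1,r_1},\dots,a_{n,2}$ in nonincreasing order.
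Unfilled places receive $e$, and surplus factors become $b_1,\dots,b_m$.

Let $J$ be the ideal of $(P,\cdot)$ generated by the variables $a^{(r)}$ with $r\geq1$. We have
$dP\subseteq J$, since $d$ maps each variable into $J$. Hence $\partial(J^2)\subseteq J^2$, and
$$
\partial(fa^{(r)})=fa^{(r+1)}+a^{(r)}df\equiv fa^{(r+1)}\pmod{J^2}\qquad(f\in P,\ r\geq1).
$$
Induction on $r_i$ gives $\partial A_i\equiv a_{i,r_i}\cdots a_{i,2}\,a_{i,1}^{(r_i)}\pmod{J^2}$.
Therefore
$$
T=b_1\cdots b_m\,a_0\,(\partial A_1)\cdots(\partial A_n)\equiv\mu(T)\pmod{J^{n+1}}.
$$

Grade $P=\bigoplus_{s\geq0}P_s$ by $\deg a^{(i)}=i$. Since $\partial$ raises degrees by one, both $T$
and $\mu(T)$ lie in $P_s$ with $s=r_1+\dots+r_n$. So the tableaux of degree $s$ with $n$ rows map to
the monomial basis of $(P_s\cap J^n)/(P_s\cap J^{n+1})$, where $J^0=P$. As $P_s\cap J^{s+1}=0$, the
tableaux of degree $s$ form a basis of $P_s$.
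\end{proof}

\section{A Poincar\'{e}-Birkhoff-Witt theorem}

Let $\A=GDNP(X|S)$ be the quotient of $GDNP(X)$ by the ideal generated by a subset $S$. Every
GDN-Poisson algebra has such a presentation. Let $C(X)$ be the free admissible algebra on $X$, and
let $\varphi:GDNP(X)\to C(X)$ be the GDN-Poisson homomorphism fixing $X$. The \emph{universal
enveloping admissible algebra} $C(X|S)$ of $\A$ is the admissible algebra with generators $X$ and
defining relations $\varphi(S)$. The map $\varphi$ induces a homomorphism $\iota:\A\to C(X|S)$.

Every GDN-Poisson homomorphism $h$ from $\A$ to an admissible algebra $\B$ factors through $\iota$.
Indeed, the homomorphism $C(X)\to\B$ that agrees with $h$ on the generators annihilates
$\varphi(S)$. So to prove that $\iota$ is injective, it suffices to find one injective $h$.

\begin{lemma}\label{twist}
Let $(\B,\cdot)$ be a commutative associative algebra with unit $e$, a derivation $\delta$ and an
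invertible element $t$. Then $\B$ is an admissible algebra under the operations
$$
x\ast y=txy,\qquad Dx=t^{-1}\delta(tx),
$$
and $x\ast Dy=x\,\delta(ty)$.
\end{lemma}

\begin{proof}
The product $\ast$ is clearly commutative and associative and satisfies (\ref{a1}), and
$x\ast Dy=x\,\delta(ty)$ by definition. Identity (\ref{a2}) holds because
$$
D(x\ast y)=t^{-1}\delta(tx\cdot ty)=\delta(tx)\,y+x\,\delta(ty)=(Dx)\ast y+x\ast(Dy).
$$
Finally, $Dx=\delta x+xt^{-1}\delta t=\delta x+x(De)$, so (\ref{a3}) holds by (\ref{obs}).
\end{proof}

\begin{theorem}\label{pbw}
For every GDN-Poisson algebra $\A=GDNP(X|S)$, the canonical homomorphism $\iota:\A\to C(X|S)$ to its
universal enveloping special GDN-Poisson admissible algebra is injective.
\end{theorem}

\begin{proof}
Take $d$ and $\xi$ from Lemma \ref{xu}. On the Laurent polynomial algebra $\B=\A[t,t^{-1}]$ over
$(\A,\cdot)$, define a linear map $\delta$ by
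$$
\delta(at^n)=(da+n\xi a)\,t^{n-1}\qquad(a\in\A,\ n\in\mathbb{Z}).
$$
It is a derivation, since
\begin{align*}
\delta(at^m\cdot bt^n)&=\bigl((da)b+a(db)+(m+n)\xi ab\bigr)t^{m+n-1}\\
&=\delta(at^m)\,bt^n+at^m\,\delta(bt^n).
\end{align*}
Lemma \ref{twist} makes $\B$ an admissible algebra in which, for $a,b\in\A$,
$$
a\ast Db=a\,\delta(bt)=a(db+\xi b)=a\circ b.
$$
Thus the inclusion $\A\subseteq\B$ is a GDN-Poisson homomorphism. It factors through $\iota$, so
$\iota$ is injective.
\end{proof}

\begin{remark}
The formula for $\delta$ can be read off from the axioms. In any admissible algebra, put $c=e\ast e$
and $\delta x=Dx-x(De)$. By (\ref{a2}), $Dc=2c\,De$. Hence the pair $(d,\xi)$ of Lemma \ref{xu} is
$(c\delta,\ \delta c)$. If $c$ is to be an invertible variable $t$, we are forced to take
$\delta a=t^{-1}da$ and $\delta t=\xi$.
\end{remark}

The argument in \cite{BCZ} also identifies the image of $\iota$. This is not needed for Theorem
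\ref{pbw}, but it is easy to recover. Give $X$ and $e$ weight $0$, and let $\cdot$, $\ast$ and $D$
change the total weight by $0$, $-1$ and $+1$, respectively. The axioms of admissible algebras and
the relations $\varphi(S)$ are homogeneous, so $C(X|S)$ is graded by weight.

\begin{corollary}
The map $\iota$ is an isomorphism of $\A$ onto the component of weight $0$ of $C(X|S)$.
\end{corollary}

\begin{proof}
Identify $\A$ with $\iota(\A)$, which lies in weight $0$, and let $c=e\ast e$. From $Dc=2c\,De$ and
(\ref{a3}) we get $D(cx)=c\,Dx+cx\,De$, and so $D(c^ix)=c^iDx+ic^ix\,De$. Multiplying by $c$ gives
$$
c^{i+1}Dx=e\circ(c^ix)-i\bigl((c^ix)\circ e\bigr).
$$
By induction, $c^iD^ia\in\A$ for all $a\in X\cup\{e\}$ and $i\geq0$.

The products $c^j(D^{i_1}a_1)\cdots(D^{i_n}a_n)$ with $a_l\in X\cup\{e\}$ span $C(X|S)$, because their
span contains $X\cup\{e\}$ and is closed under $\cdot$, $\ast$ and $D$. Such a product has weight
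$i_1+\dots+i_n-j$. If this weight is $0$, the product equals $\prod_l(c^{i_l}D^{i_l}a_l)$, which lies
in $\A$.
\end{proof}

\section{Differential GDN-Poisson algebras}

\begin{definition}[\cite{BCZ}]
A GDN-Poisson algebra is \emph{differential} if it satisfies
\begin{equation}\label{diff}
x\circ(yz)=(x\circ y)z+(x\circ z)y.
\end{equation}
\end{definition}

Let $k\{X\}$ be the free unital commutative associative differential algebra on $X$, with derivation
$d$ and product $f\circ g=f\,dg$. Let $\theta:GDNP(X)\to k\{X\}$ be the homomorphism fixing $X$, and let
$k\{X|\theta(S)\}$ be the quotient of $k\{X\}$ by the differential ideal generated by $\theta(S)$.

\begin{theorem}
A GDN-Poisson algebra $\A=GDNP(X|S)$ is differential if and only if $x\circ y=x\,dy$ for a derivation
$d$ of $(\A,\cdot)$. In this case $\A\cong k\{X|\theta(S)\}$, both as GDN-Poisson algebras and as
commutative associative differential algebras.
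\end{theorem}

\begin{proof}
By (\ref{form}), $(x\circ y)z+(x\circ z)y-x\circ(yz)=\xi xyz$. So (\ref{diff}) is equivalent to
$\xi=0$, which proves the first assertion.

When $\xi=0$, we have $dy=e\circ y$ and $x\circ y=x\,dy$. Hence, between such algebras, GDN-Poisson
homomorphisms and differential algebra homomorphisms are the same maps. For any unital commutative
associative differential algebra $\B$, the homomorphisms $\A\to\B$ and the homomorphisms
$k\{X|\theta(S)\}\to\B$ therefore both correspond to the maps $X\to\B$ under which $S$ vanishes. The two
differential algebras have the same universal property, so they are isomorphic, and the
isomorphism preserves $\circ$.
\end{proof}

Since (\ref{diff}) passes to subalgebras, we also obtain the following.

\begin{corollary}
A GDN-Poisson algebra satisfies \emph{(\ref{diff})} if and only if it embeds into a commutative
associative algebra with a derivation $d$ and the product $f\circ g=f\,dg$.
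\end{corollary}

\end{document}
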